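\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\title{The free multiplicative Lie algebra on an arbitrary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellis conjectured that five standard identities generate all universal
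relations between commutators of weight $n$. This means that a natural map
$\theta_n\colon\Gamma_n(P)\to\gamma_n(P)$, defined on a subgroup of the free
multiplicative Lie algebra $\LL(P)$, is bijective when $P$ is a free group.
Donadze and Ladra proved this for $n=4$, and Kochloukova recently proved it for
all $n$. We determine the whole of $\LL(P)$ for every group $P$ and obtain a
Hopf-type formula for $\ker\theta_n$ in every weight. We deduce that, for a
finitely generated group $P$, all the $\theta_n$ are bijective if and only if
$H_2(P,\Z)=0$ and $P_{\ab}$ is torsion-free or cyclic. We also determine all
identities of multiplicative Lie algebras, and show that free multiplicative
Lie algebras are residually finite and have solvable word problem.
\end{abstract}

\maketitle

\section{Introduction}

Write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. A \emph{multiplicative Lie
algebra} \cite{E1} is a group with a binary operation $\{\,,\}$, which we call
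the \emph{brace}, such that
\begin{gather}
\{x,x\}=1,\tag{A1}\\
\{x,yz\}=\{x,y\}\;{}^y\{x,z\},\tag{A2}\\
\{xy,z\}={}^x\{y,z\}\,\{x,z\},\tag{A3}\\
\{\{y,x\},{}^xz\}\,\{\{x,z\},{}^zy\}\,\{\{z,y\},{}^yx\}=1,\tag{A4}\\
{}^z\{x,y\}=\{{}^zx,{}^zy\}.\tag{A5}
\end{gather}
We shall use four families of examples:
\begin{enumerate}
\item[(I)] groups with $\{x,y\}=[x,y]$;
\item[(II)] groups with $\{x,y\}=1$;
\item[(III)] Lie rings;
\item[(IV)] metabelian groups with $\{x,y\}=[x,y]^t$, for an integer $t$.
\end{enumerate}
In (IV) the axioms are obtained by raising the corresponding commutator
identities to the power $t$, or $t^2$ for (A4), in the abelian derived subgroup.

For a group $P$, let $\LL(P)\supseteq P$ be the free multiplicative Lie algebra
on $P$. Every group homomorphism from $P$ to a multiplicative Lie algebra
extends uniquely to a morphism on $\LL(P)$. Let $\Gamma_n(P)$ be the subgroup
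generated by the elements $\{\dots\{\{x_1,x_2\},x_3\},\dots,x_n\}$ with
$x_i\in P$. The identity map of $P$ extends to a morphism
$\theta\colon\LL(P)\to P$, where $P$ has the structure (I). This restricts to
surjections
\[
\theta_n\colon\Gamma_n(P)\longrightarrow\gamma_n(P)
\]
onto the terms of the lower central series. The kernel of $\theta_n$ measures
the relations between commutators of weight $n$ in $P$ that do not follow from
the five identities. Homology is integral throughout.

\subsection*{Previous results}
Ellis \cite{E1} conjectured that all the $\theta_n$ are isomorphisms when $P$ is
free. The following was known.
\begin{itemize}
\item Ellis \cite{E1}, building on Miller \cite{Mi}, proved that $\theta_2$ is an
isomorphism if $H_2(P)=0$, and that $\theta_3$ is an isomorphism if in addition
$P_{\ab}$ is torsion-free. The descriptions of $\LL(P)$ for abelian and for
perfect $P$ also go back to \cite{E1}.
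\item Donadze and Ladra \cite{DL} proved that $\theta_4$ is an isomorphism for
free $P$.
\item Kochloukova \cite{Ko} proved the conjecture for all $n$ in September 2026.
Her main theorem gives the same conclusion for finitely generated parafree
groups $P$ with $H_2(P)=H_3(P)=0$.
\end{itemize}
The functors $\ker\theta_n$ on general groups are singled out as objects of
study in \cite{KLSS}. Note also that the subgroups $\Gamma_n$ overlap. So the
conjecture does not by itself describe $\LL(P)$, even for free $P$.

\subsection*{New results}
Let $P=F/R$ with $F$ free. Throughout the paper we put
\[
\gamma_n=\gamma_n(F),\qquad R_1=R,\qquad R_{n+1}=[R_n,F],\qquad
D_n=F''\cap\gamma_n .
\]
The three subgroups lemma gives $[R_i,\gamma_j]\subseteq R_{i+j}$. Hence $P$ acts
by conjugation on the groups
\[
A_2=F'/R_2,\qquad A_n=\gamma_n/R_nD_{n+1}\quad(n\ge3),
\]
and $A_n$ is abelian for $n\ge3$. Let $\sigma_1\colon F\to P$ and
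$\sigma_2\colon\gamma_2\to A_2$ be the projections. For $n\ge3$ let
$\sigma_n\colon\gamma_n\to A_2\times A_n$ send an element to the pair of its
classes.

\begin{mainthm}\label{A}
For every group $P=F/R$ there is an isomorphism
\[
\LL(P)\;\cong\;\Bigl(A_2\times\bigoplus_{n\ge3}A_n\Bigr)\rtimes P
\]
that is the identity on $P$. Under it $\Gamma_n(P)=\sigma_n(\gamma_n)$, and the
brace is determined by $\{\sigma_i(u),\sigma_j(v)\}=\sigma_{i+j}([u,v])$.
Consequently, for every $n\ge2$,
\[
\Gamma_n(P)\cong\frac{\gamma_n}{R_n\,\bigl([R,F]\cap F''\cap\gamma_{n+1}\bigr)},
\qquad
\ker\theta_n\cong
\frac{R\cap\gamma_n}{R_n\,\bigl([R,F]\cap F''\cap\gamma_{n+1}\bigr)} .
\]
\end{mainthm}

For $n=2$ the last formula is Hopf's formula for $H_2(P)$. In general it
exhibits $\ker\theta_n$ as a quotient of the Baer invariant
$(R\cap\gamma_n)/R_n$, and the quotient can be proper (Example~\ref{nilp}).

\begin{mainthm}\label{B}
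\leavevmode
\begin{enumerate}
\item Let $P$ be any group with $H_2(P)=0$ and $P_{\ab}$ torsion-free. Then
$\theta_n$ is an isomorphism for all $n$.
\item Let $P$ be finitely generated. Then $\theta_n$ is an isomorphism for all
$n$ if and only if $H_2(P)=0$ and $P_{\ab}$ is either torsion-free or cyclic.
\end{enumerate}
\end{mainthm}

Part (1) extends Ellis's weight $3$ theorem to all weights. It contains the
main theorem of \cite{Ko}, and removes from it the hypotheses of finite
generation, residual nilpotence and vanishing of $H_3$. It applies, for
instance, to all knot groups. Part (2) settles the question for all finitely
generated groups. For example, all the $\theta_n$ are isomorphisms for
$\mathrm{PSL}_2(\Z)=\Z/2*\Z/3$, but not for $\Z/p*\Z$, although both have
$H_2=0$. Finite generation cannot be dropped from (2) (Example~\ref{quat}).

The free multiplicative Lie algebra on a set $X$ is $\LL(F)$, where $F$ is the
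free group on $X$. Our last theorem describes all consequences of (A1)--(A5),
including those that mix different weights.

\begin{mainthm}\label{C}
An identity in the group operations and the brace holds in all multiplicative
Lie algebras if and only if it holds in the families \textup{(I)--(IV)}. None
of the four families can be omitted. For every prime $p$, the free
multiplicative Lie algebra on a set is residually a finite multiplicative Lie
algebra of $p$-power order. It is decidable whether a given identity follows
from \textup{(A1)--(A5)} and the group axioms.
\end{mainthm}

Section~\ref{prelim} collects the tools. Section~\ref{free} gives a short proof
of Kochloukova's theorem for free groups, so that the paper does not depend on
\cite{Ko}. Theorems~\ref{A} and~\ref{C} are proved in Section~\ref{structure},
and Theorem~\ref{B} in Section~\ref{class}.

\section{Preliminaries}\label{prelim}

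Write $\gr P=\bigoplus_n\gamma_n(P)/\gamma_{n+1}(P)$ for the graded Lie ring of
a group $P$, and put $\ff=\bigoplus_n\ff_n=\gr F$. Besides Hopf's formula
$H_2(P)=(R\cap F')/R_2$ and the freeness of subgroups of free groups, we use
the following classical results.

\begin{description}
\item[Magnus--Witt] The Lie ring $\ff$ is free on any basis of $F$
\cite[Ch.~II, \S5]{Bo}.
\item[Lazard elimination] The free Lie ring on $Y\sqcup Z$ is additively the
direct sum of the free Lie ring on $Z$ and the ideal generated by $Y$. This
ideal is a free Lie ring on the family $(\ad z_1)\cdots(\ad z_k)y$, where
$k\ge0$, $z_i\in Z$ and $y\in Y$ \cite[Ch.~II, \S2, no.~9]{Bo}.
\item[Shirshov--Witt] Subalgebras of a free Lie algebra over a field are free
\cite[Ch.~2]{Re}. In particular, linearly independent elements do not commute.
\item[Artin--Rees] Let $Q$ be a finitely generated nilpotent group and $I$ the
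augmentation ideal of $\Z Q$. If $K$ is a submodule of a finitely generated
$\Z Q$-module $V$, then $K\cap I^jV\subseteq IK$ for some $j$. (The ring $\Z Q$
is Noetherian and $I$ has a centralizing sequence of generators; see
\cite[\S4.2]{MR}.)
\end{description}

By \cite{E1} (see also \cite[\S1]{DL}), every multiplicative Lie algebra
satisfies
\begin{gather}
\{1,x\}=1,\qquad \{y,x\}=\{x,y\}^{-1},\tag{B1}\\
{}^{\{x,y\}}\{u,v\}={}^{[x,y]}\{u,v\},\tag{B2}\\
\{[x,y],z\}=[\{x,y\},z].\tag{B3}
\end{gather}
Axioms (A2) and (A3) give the following principle, which also holds for
commutators.
\begin{itemize}
\item[(G)] If $N$ is a normal subgroup and $\{x,y\}\in N$ for all $x\in X$ and
$y\in Y$, then $\{x,y\}\in N$ for all $x\in\langle X\rangle$ and
$y\in\langle Y\rangle$.
\end{itemize}

Let $P$ be any group, $L=\LL(P)$ and $\Gamma_n=\Gamma_n(P)$. Let $M$ be the
subgroup of $L$ generated by all braces. It is normal by (A5). Let
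$\varepsilon\colon L\to P$ be the morphism extending the identity of $P$, where
$P$ has the structure (II). Part (b) of the next lemma is essentially in
\cite{E1}.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] For $a\in L$ and $m\in M$ we have ${}^am={}^{\theta(a)}m$. Hence
$M\cap\ker\theta$ is central in $M$, and every $P$-invariant subgroup of $M$ is
normal in $L$.
\item[(b)] The subgroup $\Gamma_n$ is normal in $L$ for $n\ge2$, and
$\{\Gamma_i,\Gamma_j\}\subseteq\Gamma_{i+j}$ for $i,j\ge1$. Moreover
$M=\prod_{n\ge2}\Gamma_n=\ker\varepsilon$ and $L=M\rtimes P$.
\item[(c)] For $n\ge2$ and $m\in\Gamma_n$ there is $m'\in\Gamma_{n-1}$ such that
$\theta(m')=\theta(m)$ and $[m,z]=\{m',z\}$ for all $z\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give $\Aut(M)$ the structure (I). By (B2), conjugation
$c\colon L\to\Aut(M)$ is a morphism. So is $c|_P\circ\theta$. The two agree on
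$P$, so they are equal.

(b) Normality follows from (A5) and (a). We prove the inclusion by induction on
$j$, for all $i$ at once. The case $j=1$ follows from (G). Let $j\ge2$,
$a\in\Gamma_i$, $b\in\Gamma_{j-1}$ and $x\in P$. By (A4),
\[
\{\{b,x\},{}^xa\}\,\{\{x,a\},{}^ab\}\,\{\{a,b\},{}^bx\}=1 .
\]
The last two factors are conjugate to $\{{}^{a^{-1}}\{x,a\},b\}$ and
$\{{}^{b^{-1}}\{a,b\},x\}$, which lie in $\Gamma_{i+j}$ by induction. Hence so
does the first factor. As ${}^xa$ ranges over $\Gamma_i$, the inclusion follows
from (G) and (B1).

By (G), all braces of elements of the subgroup $P\prod_{n\ge2}\Gamma_n$ lie in
$\prod_{n\ge2}\Gamma_n$. So this subgroup is a subalgebra containing $P$, and it
equals $L$. It follows that $M=\prod_{n\ge2}\Gamma_n$. Finally, $\varepsilon$
kills $M$ and is the identity on $P$.

(c) If $m$ is $\{a,x\}$ or $\{x,a\}$, with $a\in\Gamma_{n-1}$ and $x\in P$, take
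$m'=[a,x]$ or $[x,a]$ and use (B3). Every element of $\Gamma_n$ is a product of
such elements. If $m_1'$ and $m_2'$ work for $m_1$ and $m_2$, then by (a) and
(A3),
\[
[m_1m_2,z]={}^{m_1}[m_2,z]\,[m_1,z]={}^{m_1'}\{m_2',z\}\,\{m_1',z\}
=\{m_1'm_2',z\}.\qedhere
\]
\end{proof}

\section{A single weight in a free group}\label{free}

\begin{theorem}[Kochloukova \cite{Ko}]\label{ellis}
If $F$ is free, then $\theta_n\colon\Gamma_n(F)\to\gamma_n$ is an isomorphism
for all $n$.
\end{theorem}

Write $[H,{}_jF]=[H,F,\dots,F]$, with $j$ copies of $F$. Steps 1--3 below prove
that $\ker\theta_n\subseteq\bigcap_j[\Gamma_n,{}_jF]$. This observation is due to
Ellis \cite[Remark~2]{E1}, and it is also used in \cite{Ko}. In Step 4 the
Artin--Rees property replaces the pro-$p$ homology of \cite{Ko}.

\begin{proof}
Every element of $\ker\theta_n$ comes from the corresponding kernel for a
finitely generated subgroup of $F$. So we may assume that $F$ has a finite basis
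$X$. The case $n=1$ is trivial, and the case $n=2$ is in \cite{E1}. Let $n\ge3$,
assume that $\theta_{n-1}$ is injective, and put $K=\ker\theta_n$.

\emph{Step 1: mixed monomials.}
Take a planar binary tree with $k$ leaves labelled by elements of $F$. Mark $b$
of its $k-1$ internal nodes as braces and the others as commutators, and
evaluate it in $L=\LL(F)$. By (B3) and its mirror image
$\{z,[x,y]\}=[z,\{x,y\}]$, exchanging the marks of two adjacent nodes does not
change the value. The internal nodes form a connected graph. Therefore
\emph{the value depends only on the labelled tree and on $b$}, and we may move
the braces freely.

For $0\le b<k$, let $E^b_k$ be the subgroup generated by all these values. Then
$E^0_k=\gamma_k$ and $\theta(E_k^b)\subseteq\gamma_k$. By Lemma~\ref{basic}(b),
$E^{k-1}_k=\Gamma_k$. For $b\ge1$, the group $E_k^b$ is an $F$-invariant
subgroup of $M$, so it is normal in $L$. We have $E^b_{k+1}\subseteq E^b_k$,
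because a commutator mark can be moved to a node whose two children are leaves,
and that node can then be regarded as a single leaf. By (G), together with
$[\gamma_k,\gamma_l]\subseteq\gamma_{k+l}$,
\[
\{E^b_k,E^c_l\}\subseteq E^{b+c+1}_{k+l},\qquad
[E^b_k,E^c_l]\subseteq E^{b+c}_{k+l}.
\]
In particular $F$ acts trivially on $\fe^b_k=E^b_k/E^b_{k+1}$. If $b\ge1$, so
does $L$, by Lemma~\ref{basic}(a). Hence all the $\fe^b_k$ are abelian, and the
brace and the commutator induce biadditive operations between them. Both
operations are alternating and antisymmetric. The induced brace satisfies the
Jacobi identity by (A4), since
$\{\{y,x\},{}^xz\}={}^x\{{}^{x^{-1}}\{y,x\},z\}$ has the same class as
$\{\{y,x\},z\}$.

\emph{Step 2: $K\subseteq E^{n-1}_k$ for all $k\ge n$.}
Let $W_k$ be the free abelian group on the nonassociative words of length $k$ in
$X$. Marking any $n-1$ nodes as braces defines a homomorphism
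$\varphi\colon W_k\to\fe^{n-1}_k$, which is surjective by biadditivity. By
Magnus--Witt, the kernel of the natural map $W_k\to\ff_k$ is spanned by the
elements obtained by substituting one of
\[
uu,\qquad uv+vu,\qquad (uv)w+(vw)u+(wu)v\qquad(u,v,w\text{ words})
\]
for one leaf of a word. The map $\varphi$ kills each of these, as we see by
choosing suitable markings.
\begin{itemize}
\item In the first case, mark the two copies of $u$ identically. This is
possible for either parity of $n-1$, because at least one node lies outside
both copies.
\item In the second case, use corresponding markings in the two terms.
\item In the third case, mark the two displayed nodes as braces, which is
possible since $n-1\ge2$. Place the remaining braces in the same way in all
three terms.
\end{itemize}
So $\varphi$ induces a surjection $\ff_k\to\fe^{n-1}_k$. Its composite with the
map $\fe_k^{n-1}\to\ff_k$ induced by $\theta$ is the identity. The latter map is
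therefore injective, that is, $K\cap E^{n-1}_k\subseteq E^{n-1}_{k+1}$. Since
$K\subseteq E^{n-1}_n$, the claim follows.

\emph{Step 3: $E^{n-1}_k\subseteq[\Gamma_n,{}_jF]$ whenever $k\ge2^jn$.}
This is clear for $j=0$. If $j\ge1$, one of the two branches at the root of a
tree with $k$ leaves has at least $2^{j-1}n$ leaves. Move all $n-1$ braces into
that branch. The root is then a commutator and the other branch has its value in
$F$, so induction on $j$ applies.

\emph{Step 4.}
By Lemma~\ref{basic}(c) and the injectivity of $\theta_{n-1}$, the group $K$ is
central in $L$. Since $\Gamma_n/K\cong\gamma_n$ is free,
$\Gamma_n\cong K\times\gamma_n$. So $K$ embeds in $V=(\Gamma_n)_{\ab}$. By
Lemma~\ref{basic}(a), $\gamma_n$ acts on $\Gamma_n$ by inner automorphisms. Thus
$V$ is a module over $Q=F/\gamma_n$, and $K$ is a submodule with trivial action.

The module $V$ is finitely generated. Indeed, suppose that $\Gamma_i$ is
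generated by the $F$-conjugates of a finite set $S$, as is true for $i=1$. The
$F$-conjugates of the elements $\{s,x\}$, with $s\in S$ and $x\in X$, generate a
normal subgroup of $L$. By (G) and (A5) this subgroup is $\Gamma_{i+1}$.

Let $I$ be the augmentation ideal of $\Z Q$. Steps 2 and 3 give
$K\subseteq I^jV$ for all $j$. By Artin--Rees, $K\subseteq IK=0$.
\end{proof}

\section{The structure of $\LL(P)$}\label{structure}

We first find all relations between different weights in $\LL(F)$. For this we
need generators of $D_k$. Intersections of this kind were studied by Hurley
\cite{Hu}. We claim no novelty for the next lemma, but include a proof.

\begin{lemma}\label{D}
For $k\ge4$, the group $D_k=F''\cap\gamma_k$ is the product of the subgroups
$[\gamma_i,\gamma_j]$ with $i,j\ge2$ and $i+j=k$.
\end{lemma}

\begin{proof}
We may assume that $F$ has finite rank. Call the product $C_k$. Then $C_4=F''$
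and $C_{k+1}\subseteq C_k\subseteq\gamma_k$. By the three subgroups lemma,
$[C_k,F]\subseteq C_{k+1}$. It suffices to show that
$C_k\cap\gamma_{k+1}=C_{k+1}$ for all $k\ge4$. This says that the natural map
\[
\iota\colon\mathfrak c=\bigoplus_{k\ge4}C_k/C_{k+1}\longrightarrow
\ff'=\bigoplus_{k\ge2}\ff_k
\]
is injective.

Commutators induce biadditive maps $\ff_i\times\ff_j\to C_{i+j}/C_{i+j+1}$ for
$i,j\ge2$. They combine to an alternating map
$\omega\colon\ff'\times\ff'\to\mathfrak c$, whose values generate $\mathfrak c$,
and $\iota\omega(a,b)=[a,b]$. The Hall--Witt identity, which is (A4) for
commutators, gives
\[
\omega([a,b],c)+\omega([b,c],a)+\omega([c,a],b)=0 .
\]
So $\mathfrak c\oplus\ff'$ is a Lie ring under
$[(u,a),(v,b)]=(\omega(a,b),[a,b])$.

The Lie ring $\ff'$ is free, as one sees by using Lazard elimination to remove
the generators of degree one, one at a time. Hence the projection
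$\mathfrak c\oplus\ff'\to\ff'$ has a Lie section $a\mapsto(\psi(a),a)$. Then
$\psi([a,b])=\omega(a,b)$, so $\psi\iota$ is the identity of $\mathfrak c$.
\end{proof}

We now work in $L=\LL(F)=M\rtimes F$. By Theorem~\ref{ellis} there are
$F$-equivariant isomorphisms $s_n=\theta_n^{-1}\colon\gamma_n\to\Gamma_n$. For
$u\in\gamma_i$, $v\in\gamma_j$ and $z\in L$, Lemma~\ref{basic}(b),(c) give
\begin{equation}\label{rules}
\{s_i(u),s_j(v)\}=s_{i+j}([u,v]),\qquad
[s_i(u),z]=\{s_{i-1}(u),z\},
\end{equation}
where $i\ge2$ in the second formula. For $n\ge2$ and $u\in\gamma_n$ put
\[
d_n(u)=s_n(u)\,s_2(u)^{-1}.
\]
This element lies in $M\cap\ker\theta$, so it is central in $M$. Hence $d_n$ is
an $F$-equivariant homomorphism from $\gamma_n$ to the centre of $M$.

The projections $F\to\ff_1$ and $F\to F/F''$ extend to morphisms
\[
\lambda\colon L\to\ff,\qquad \rho_t\colon L\to F/F''\quad(t\in\Z),
\]
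where $\ff$ has the structure (III) and $F/F''$ has the structure (IV) with
exponent $t$. For $n\ge2$ and $u\in\gamma_n$ we have
\begin{equation}\label{values}
\lambda(s_n(u))=u\gamma_{n+1}\in\ff_n,\qquad
\rho_t(s_n(u))=u^{t^{n-1}}F''.
\end{equation}
Indeed, in each formula both sides are homomorphisms in $u$, and they agree on
left-normed commutators of weight $n$.

\begin{proposition}\label{freestructure}
The map
\[
\Psi\colon F'\times\bigoplus_{n\ge3}\gamma_n/D_{n+1}\longrightarrow M,\qquad
(u_2,u_3,\dots)\longmapsto s_2(u_2)\prod_{n\ge3}d_n(u_n),
\]
is a well-defined $F$-equivariant isomorphism. The morphisms $\theta$,
$\varepsilon$, $\lambda$ and $\rho_t$ $(t\in\Z)$ have trivial common kernel.
\end{proposition}

\begin{proof}
Let $n\ge3$, and let $u\in\gamma_i$ and $v\in\gamma_j$, with $i,j\ge2$ and
$i+j=n+1$. The elements $d_i(u)$ and $d_j(v)$ are central in $M$. With
\eqref{rules} this gives
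\[
s_2([u,v])=[s_2(u),s_2(v)]=[s_i(u),s_j(v)]=\{s_{i-1}(u),s_j(v)\}=s_n([u,v]).
\]
By Lemma~\ref{D}, $d_n$ therefore kills $D_{n+1}$. So $\Psi$ is a well-defined
equivariant homomorphism. Its image contains $\Gamma_n$ for every $n\ge2$, so it
is surjective.

Suppose that $w=\Psi(u_2,u_3,\dots)$ is killed by $\theta$, by $\lambda$ and by
all the $\rho_t$. First, $u_2=\theta(w)=1$. Next, $\lambda s_2$ vanishes on
$\gamma_3$. So for $n\ge3$ the component of $\lambda(w)$ of degree $n$ is
$u_n\gamma_{n+1}$, by \eqref{values}. Hence $u_n\in\gamma_{n+1}$. Finally, let
$\bar u_n$ be the class of $u_n$ in the free abelian group $F'/F''$. By
\eqref{values},
\[
\sum_{n\ge3}(t^{n-1}-t)\,\bar u_n=0\qquad\text{for all }t\in\Z .
\]
A polynomial with coefficients in a free abelian group that vanishes on $\Z$ is
zero. So $u_n\in F''$, and thus $u_n\in D_{n+1}$, for all $n\ge3$.

This proves that $\Psi$ is injective. Since $\ker\varepsilon=M$, it also proves
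the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In $L=\LL(F)$ put
\[
J^+=\prod_{n\ge2}s_n(R_n),\qquad J=J^+R .
\]
The subgroup $J^+$ is normal in $L$ by Lemma~\ref{basic}(a). For $r\in R$,
$n\ge2$ and $u\in\gamma_n$ we have $[r,s_n(u)]=s_n([r,u])\in s_n(R_n)$. Thus $R$
centralizes $M/J^+$, and so $J$ is normal in $L$. For $r\in R_i$ and
$u\in\gamma_j$,
\[
\{s_i(r),s_j(u)\}=s_{i+j}([r,u])\in s_{i+j}(R_{i+j}).
\]
By (G), $\{J,L\}\subseteq J$. By (A2), (A3) and (B1), the brace descends to
\[
L/J=(M/J^+)\rtimes P .
\]

A group homomorphism from $P$ to a multiplicative Lie algebra gives a morphism
on $L$ that kills $R$. This morphism kills every $s_n(R_n)$, by induction on
$n$, because $s_{n+1}([r,x])=\{s_n(r),x\}$ for $r\in R_n$ and $x\in F$. So it
factors through $L/J$. As $P$ generates $L/J$ as a multiplicative Lie algebra,
$L/J$ has the universal property of $\LL(P)$.

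For $n\ge3$ and $r\in R_n\subseteq R_2$ we have $s_n(r)=d_n(r)s_2(r)$. Therefore
$J^+=s_2(R_2)\prod_{n\ge3}d_n(R_n)$, that is,
\[
\Psi^{-1}(J^+)=R_2\times\bigoplus_{n\ge3}R_nD_{n+1}/D_{n+1}.
\]
Hence $M/J^+\cong A_2\times\bigoplus_{n\ge3}A_n$. Under this isomorphism $s_n$
induces $\sigma_n$. So $\Gamma_n(P)=\sigma_n(\gamma_n)$, and the formula for the
brace follows from \eqref{rules}.

For $n\ge2$, the definition of $\sigma_n$ and the modular law give
\begin{equation}\label{kernel}
\ker\sigma_n=R_2\cap R_nD_{n+1}=R_n\,(R_2\cap D_{n+1}).
\end{equation}
Since $\theta(\sigma_n(u))=uR$, the formulas for $\Gamma_n(P)$ and
$\ker\theta_n$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
An identity can be written as $w=1$. Regard $w$ as an element of $\LL(F)$, where
$F$ is free on the variables. Every morphism from $\LL(F)$ to a member of (I),
(II), (III) or (IV) factors through $\theta$, $\varepsilon$, $\lambda$ or some
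$\rho_t$, respectively. So the identity holds in one of the families exactly
when the corresponding morphisms kill $w$. The first assertion now follows from
Proposition~\ref{freestructure}.

Take distinct basis elements $x_1,\dots,x_4$, and put
\[
u=[[x_1,x_2],[x_3,x_4]]\in F''\setminus\gamma_5,\qquad
v=[[[x_1,x_2],x_3],x_4]\in\gamma_4\setminus F''.
\]
By \eqref{values}, the four elements
\[
s_2(u),\qquad u\,s_2(u)^{-1},\qquad d_4(u),\qquad d_3(v)
\]
give identities that fail in (I), (II), (III) and (IV) respectively, and hold in
the other three families.

Free groups and free metabelian groups are residually finite $p$-groups
\cite{Gr}, and group homomorphisms respect the braces (I), (II) and (IV). The
free Lie ring $\ff$ is residually a Lie ring of $p$-power order: retract onto
finitely many generators, truncate the degree, and reduce modulo a power of $p$.
Proposition~\ref{freestructure} now gives the residual property.

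To decide an identity we use McKinsey's standard argument. Enumerate in parallel
the consequences of the finitely many axioms and the finite multiplicative Lie
algebras. Either a derivation or a finite counterexample will appear.
\end{proof}

\begin{example}\label{nilp}
Let $P=F/\gamma_{c+1}$ be free nilpotent of class $c$, let $n\ge2$, and put
$m=\max(n,c+1)$. Then $R_n=\gamma_{c+n}$, and Theorem~\ref{A} gives
\[
\ker\theta_n\cong\gamma_m/\gamma_{c+n}D_{m+1}.
\]
For $c=2$ and $n=3$ this is $\gamma_3/\gamma_5F''$. If $F$ has rank at least $3$,
it is a proper quotient of the Baer invariant $\gamma_3/\gamma_5$.
\end{example}

\section{The groups for which every $\theta_n$ is an isomorphism}\label{class}

By Theorem~\ref{A}, $\theta_2$ is injective if and only if $H_2(P)=0$, that is,
$R\cap F'=R_2$. When this holds, \eqref{kernel} shows that for $n\ge3$,
\begin{equation}\label{criterion}
\theta_n\text{ is injective}\iff R\cap\gamma_n\subseteq R_nD_{n+1}.
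\end{equation}

\subsection{Torsion-free abelianization}
The next proposition is closely related to the results of Ellis \cite{E2} on
Baer invariants, which were obtained with nonabelian derived functors. We give a
direct proof.

\begin{proposition}\label{tf}
If $H_2(P)=0$ and $P_{\ab}$ is torsion-free, then $R\cap\gamma_n=R_n$ for all
$n$. Hence every $\theta_n$ is an isomorphism.
\end{proposition}

\begin{proof}
We have $R_i\subseteq\gamma_i$ and $[R_i,\gamma_j]\subseteq R_{i+j}$. So
commutators make $\fr=\bigoplus_{n\ge1}R_n/R_{n+1}$ a Lie ring, and there is a
natural Lie homomorphism $\partial\colon\fr\to\ff$. Commutators also give a
biadditive action of $V=F_{\ab}$ on $\fr$ by derivations of degree one. Put
$U=R/R_2$. Then
\[
\partial(v\cdot a)=[v,\partial a],\qquad (\partial u)\cdot a=[u,a]
\qquad(v\in V,\ u\in U,\ a\in\fr).
\]
By the definition of $R_n$, the group $\fr$ is spanned by the elements
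$v_1\cdots v_k\cdot u$ with $k\ge0$, $v_i\in V$ and $u\in U$. Since $H_2(P)=0$,
the map $\partial$ identifies $U$ with a subgroup of $V$, and $V/U=P_{\ab}$.

We claim that $\partial$ is injective. Let $a\in\ker\partial$, and write it as a
sum of elements $v_1\cdots v_k\cdot u$. Choose a subgroup $V_0\subseteq V$,
spanned by finitely many basis elements, that contains all the $v_i$ and $u$
that occur. The group $V_0/(U\cap V_0)$ is finitely generated and torsion-free.
So $V_0$ has a basis $Y\sqcup Z$ such that $Y$ is a basis of $U\cap V_0$. The set
$Y\sqcup Z$ freely generates a free Lie subring of $\ff$.

Let $\mathfrak s$ be the Lie subring of $\fr$ generated by the elements
$z_1\cdots z_k\cdot y$ with $k\ge0$, $z_i\in Z$ and $y\in Y$. It is stable under
$Z$, whose elements act by derivations that preserve the set of generators. It
is stable under $Y$, whose elements lie in $\mathfrak s$ and act by inner
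derivations. Hence $a\in\mathfrak s$. By Lazard elimination, $\partial$ maps the
given generating family of $\mathfrak s$ to a free generating family of a free
Lie ring. So $\partial$ is injective on $\mathfrak s$, and $a=0$.

Thus $R_n\cap\gamma_{n+1}=R_{n+1}$ for all $n$, and $R\cap\gamma_n=R_n$ follows by
induction. Now apply \eqref{criterion}.
\end{proof}

\subsection{Cyclic abelianization}
Here we use the factor $D_{n+1}$ in \eqref{criterion}.

\begin{proposition}\label{cyc}
If $P$ is finitely generated, $H_2(P)=0$ and $P_{\ab}$ is cyclic, then every
$\theta_n$ is an isomorphism.
\end{proposition}

\begin{proof}
Take $F$ of finite rank, and let $n\ge3$. Since $P_{\ab}$ is cyclic,
$\gamma_2(P)=\gamma_3(P)$. So $F'=(R\cap F')\gamma_3=R_2\gamma_3$, and by
induction $\gamma_i=R_i\gamma_{i+1}$ for all $i\ge2$. We claim that
\begin{equation}\label{Dstep}
D_n\subseteq R_nD_{n+1}.
\end{equation}
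For $n=3$ this holds because $D_3=D_4=F''$. For $n\ge4$ it follows from
Lemma~\ref{D}, since
$[\gamma_i,\gamma_j]=[R_i\gamma_{i+1},\gamma_j]\subseteq R_nD_{n+1}$ when
$i,j\ge2$ and $i+j=n$.

The group $B=F'/F''$ is a finitely generated module over the commutative ring
$\Z[F_{\ab}]$. Let $I$ be the augmentation ideal, and let $C$ be the image of
$R_2$ in $B$. The images of $\gamma_n$ and $R_n$ in $B$ are $I^{n-2}B$ and
$I^{n-2}C$. We have $B=C+IB$. By the determinant trick there is $e\in I$ with
$(1-e)B\subseteq C$, and hence $(1-e^{n-2})B\subseteq C$.

Let $r\in R\cap\gamma_n$. Then $r\in R_2$, so its image $c$ in $B$ lies in
$C\cap I^{n-2}B$. Therefore
\[
c=(1-e^{n-2})c+e^{n-2}c\in I^{n-2}C .
\]
So $r\in R_nF''\cap\gamma_n=R_nD_n$. Now \eqref{Dstep} and \eqref{criterion}
finish the proof.
\end{proof}

\subsection{The obstruction coming from torsion}

\begin{proposition}\label{obstruction}
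Let $p$ be a prime. Suppose that $A=P_{\ab}$ is finitely generated, that $A$ has
an element of order $p$, and that $A/pA$ is not cyclic. Then $\theta_k$ fails to
be injective for some $k\le3p+2$.
\end{proposition}

\begin{proof}
Assume that $\theta_k$ is injective for all $k\le3p+2$.

\emph{Step 1: $\gr P$ is free in low degrees.}
Let $\fg=\bigoplus_k\fg_k$ be the free Lie ring on the abelian group $A=\fg_1$,
and let $\pi\colon\fg\to\gr P$ be the natural surjection. The map $P\to A$
extends to a morphism $\mu\colon\LL(P)\to\fg$. It maps $\Gamma_k(P)$ onto $\fg_k$
and kills $[\Gamma_k(P),P]$. Moreover $\pi\mu(w)=\theta(w)\gamma_{k+1}(P)$ for
$w\in\Gamma_k(P)$. If $\pi\mu(w)=0$, then
$\theta(w)\in\gamma_{k+1}(P)=\theta([\Gamma_k(P),P])$. When $\theta_k$ is
injective, this forces $w\in[\Gamma_k(P),P]$, and so $\mu(w)=0$. We may therefore
identify
\[
\fg_k=\gamma_k(P)/\gamma_{k+1}(P)\qquad(k\le3p+2).
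\]

\emph{Step 2: reduction modulo a power of $p$.}
Write $A$ as a direct sum of cyclic groups of infinite or prime power order. Let
$q\ge p$ be the least power of $p$ that is the order of a summand, and let $\xi$
generate such a summand. Then $A/qA$ is a free $\Z/q$-module of rank at least
two. Choose $\eta\in A$ such that the images of $\xi$ and $\eta$ are two members
of a basis. By the universal properties, $\fg/q\fg$ and $\fg/p\fg$ are the free
Lie algebras on this basis over $\Z/q$ and $\Z/p$. In particular, each
$\fg_k/q\fg_k$ is a free $\Z/q$-module. Also
\begin{equation}\label{nonzero}
(\ad\xi)^j\eta\notin p\fg\qquad(j\ge0),
\end{equation}
because the monomial $\xi^j\eta$ has coefficient $1$ in the image of this element
in the free associative algebra over $\Z/p$.

Let $\alpha\in\fg_n\setminus p\fg_n$ and $m>n$. By Shirshov--Witt, the map
$\ad\alpha\colon\fg_m/p\fg_m\to\fg_{m+n}/p\fg_{m+n}$ is injective. A homomorphism
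of free $\Z/q$-modules that is injective modulo $p$ is injective, since its
kernel contains no element of order $p$. Hence
\begin{equation}\label{div}
\beta\in\fg_m\ \text{ and }\ [\alpha,\beta]=0
\quad\Longrightarrow\quad\beta\in q\fg_m .
\end{equation}

\emph{Step 3: lifting torsion.}
Let $n\le p+1$, and let $\alpha\in\fg_n\setminus p\fg_n$ satisfy $q\alpha=0$. We
claim that $\alpha$ has a representative $a\in\gamma_n(P)$ with
$a^q\in\gamma_{2p+2}(P)$.

Every representative satisfies $a^q\in\gamma_{n+1}(P)$. Suppose that
$a^q\in\gamma_m(P)$ with $n<m\le2p+1$, and let $\beta\in\fg_m$ be the class of
$a^q$. Since $[a,a^q]=1$ and $m+n\le3p+2$, we have $[\alpha,\beta]=0$. By
\eqref{div} there is $b\in\gamma_m(P)$ with $a^q\equiv b^q$ modulo
$\gamma_{m+1}(P)$. As $b$ is central modulo $\gamma_{m+1}(P)$, we get
$(ab^{-1})^q\in\gamma_{m+1}(P)$. The element $ab^{-1}$ still represents $\alpha$,
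so the claim follows by induction on $m$.

\emph{Step 4: the contradiction.}
By \eqref{nonzero}, Step 3 applies to $\xi\in\fg_1$ and to
$(\ad\xi)^p\eta\in\fg_{p+1}$. We obtain representatives $x\in P$ and
$a\in\gamma_{p+1}(P)$ with $x^q,a^q\in\gamma_{2p+2}(P)$.

The group $W=\gamma_{p+1}(P)/\gamma_{2p+2}(P)$ is abelian, and we write it
additively. Let $T$ be its endomorphism $w\mapsto[x,w]$, so that $1+T$ is
conjugation by $x$. Then $(1+T)^q=1$, $T^{p+1}=0$, and $qa=0$ in $W$. Since $q$
divides $\binom qi$ for $1\le i<p$,
\[
0=\bigl((1+T)^q-1\bigr)a=\sum_{i=1}^p\binom qiT^ia=\binom qpT^pa .
\]
Now $T^pa$ is the element $(\ad\xi)^{2p}\eta$ of $\fg_{2p+1}\subseteq W$. By
\eqref{nonzero}, its image in the free $\Z/q$-module $\fg_{2p+1}/q\fg_{2p+1}$ has
order $q$. Hence $q$ divides $\binom qp=\frac qp\binom{q-1}{p-1}$. This is
impossible, because $\binom{q-1}{p-1}\equiv(-1)^{p-1}\pmod p$.
\end{proof}

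\begin{proof}[Proof of Theorem~\ref{B}]
Part (1) is Proposition~\ref{tf}. Together with Proposition~\ref{cyc}, it shows
that the condition in (2) is sufficient.

Conversely, let $P$ be finitely generated, and suppose that all the $\theta_n$
are injective. Then $H_2(P)\cong\ker\theta_2=0$. Suppose that $P_{\ab}$ is neither
torsion-free nor cyclic. If it is infinite, let $p$ be a prime dividing the order
of its torsion subgroup. If it is finite, choose $p$ so that its Sylow
$p$-subgroup is not cyclic. In either case Proposition~\ref{obstruction} gives a
contradiction.
\end{proof}

\begin{example}\label{quat}
Theorem~\ref{B}(2) fails without finite generation. Let
$G=C_{2^\infty}\rtimes\langle x\rangle$, where $x$ has infinite order and inverts
the Pr\"ufer group $C_{2^\infty}$. Let $a\in C_{2^\infty}$ have order $4$, and put
$N=\langle x^2a^{-1},a^2\rangle$. Then $[N,G]=\langle a^2\rangle$, so $N$ is normal
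and $[N,G,G]=1$.

The quotient $P=G/N$ is the infinite locally quaternion group. It is an ascending
union of generalized quaternion groups, so $H_2(P)=0$. Also $P_{\ab}\cong\Z/2$.

Choose a surjection $F\to G$, and let $R$ be the preimage of $N$. For $n\ge3$, the
subgroup $R_nF''$ maps trivially to $G$. On the other hand, $R\cap\gamma_n$
contains a preimage of $a^2\ne1$, because $\gamma_n(G)=C_{2^\infty}$. By
\eqref{criterion}, $\theta_n$ is not injective for any $n\ge3$.
\end{example}

\end{document}
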